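# Generalized Balanced Tournament Packings of Every Block Size and the Exact Size of Optimal Equitable Symbol Weight Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chee, Kiah, Ling and Wang determined the maximum size of an equitable symbol weight code for seven one-parameter families. We determine it for every alphabet size $q\ge3$, length $n$ and distance $d\le n$ with $qd-(q-1)n\ge 2n^{1-1/C}$, where $C$ is an absolute constant. In this range the generalized Plotkin bound is always attained, with no divisibility conditions. As a consequence, generalized balanced tournament designs of block size $k$ and arbitrary index exist for all admissible orders exceeding a fixed power of $k$.

## 1 Introduction

Narrowband noise is a principal obstacle to communication over power lines. Vinck [18] proposed to counter it with permutation codes. For general block codes, Chee *et al.* [4] showed that the best protection comes from *equitable symbol weight codes* (ESWCs), in which every codeword uses the symbols as evenly as possible.

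Optimal ESWCs whose length exceeds the alphabet size are known only in isolated families. Some are frequency permutation arrays [7, 10]. Others come from the generalized balanced tournament designs (GBTDs) of Lamken and Vanstone [15], constructed in [5, 6, 13, 20]. Chee, Kiah, Ling and Wang [3] introduced generalized balanced tournament packings (GBTPs) and obtained two further families. In all the families of [3], the length and the distance are determined by the alphabet size.

In this paper, length, distance and alphabet size vary independently. We show that the generalized Plotkin bound is attained whenever the length exceeds a fixed power of the block size of the associated packing.

For fixed block size, asymptotic existence is known for the related doubly resolvable designs [14], and there are general decomposition theorems of Lamken and Wilson [16] and Keevash [12]. These do not give a polynomial dependence on the block size. We borrow three ideas from this literature: modifying an algebraic design by local exchanges (Keevash [11]), balancing degrees between vertex classes with a reserved structure (Barber *et al.* [1]), and writing errors as sums of alternating 4-cycles (Graver and Jurkat [8]).

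Section 2 states the results. Section 3 translates codes into arrays and settles two easier ranges. Section 4 sets out the strategy for the remaining range. Sections 5 and 6 contain the recursive and direct constructions, and Section 7 combines them.

## 2 Preliminaries

### 2.1 Notations

We write $[m]=\{1,\dots,m\}$. A multigraph is identified with its multiplicity function on pairs of vertices, so multigraphs can be added and subtracted. Put $G(v,S)=\sum_{u\in S}G(vu)$, and let $\Delta(G)$ be the maximum degree. For a family $\mathcal B$ of sets, possibly weighted, $\partial\mathcal B(uv)$ counts the members containing $u$ and $v$. A *square* is a signed 4-cycle
$$[u,u';v,v']=u'v+uv'-uv-u'v'.$$

### 2.2 Equitable Symbol Weight Codes

An ESWC$(n,d)_q$ is a $q$-ary code of length $n$ and distance at least $d$ in which every codeword contains every symbol $\lfloor n/q\rfloor$ or $\lceil n/q\rceil$ times. Its maximum size is $A^{ESW}_q(n,d)$. The maximum over all codes is $A_q(n,d)$.

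Put $\lambda=n-d$. For $M=kq+r$ with $0\le r<q$, let $P(M)=q\binom k2+rk$. Among $M$ words, at least $P(M)$ pairs agree in each coordinate. This gives the *generalized Plotkin bound* [2],
$$nP(M)\le\lambda\binom M2. \tag{1}$$
Suppose that $s=qd-(q-1)n>0$. We have $P(M)\ge M(M-q)/2q$, with equality when $q\mid M$, so (1) implies $M\le qd/s$. Let $B_q(n,d)\ge q$ be the largest $M$ satisfying (1).

**Theorem 2.1.** There is an absolute constant $C$ with the following property. Let $q\ge3$, $(1-1/q)n<d\le n$ and $k=\lfloor B_q(n,d)/q\rfloor$. If $n\ge(2k)^C$, then
$$A_q^{ESW}(n,d)=A_q(n,d)=B_q(n,d).$$
In particular, this holds whenever $qd-(q-1)n\ge2n^{1-1/C}$.

The last sentence follows from $k\le n/s$. Table 1 compares Theorem 2.1 with [3, Theorem 2.3]. Our theorem contains all but finitely many members of the first three rows. It does not contain the fourth row, and it does not decide the cases $q=12,13$ left open in the third.

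*Table 1: Optimal ESWCs.*

| $(n,d)$ | Size | Range | Source |
|---|---|---|---|
| $(kq-1,\,kq-k)$ | $kq$ | $2\le k\le5$, all but finitely many $q$ | see [3] |
| $((3q-1)/2,\,(3q-3)/2)$ | $3q$ | odd $q\ge7$ | [3] |
| $(2q-3,\,2q-4)$ | $2q+1$ | $q\ge7$, $q\ne12,13$ | [3] |
| $(q^2-1,\,q^2-q)$ | $q^2$ | odd prime powers $q$ | see [3] |
| all with $s\ge2n^{1-1/C}$ | $B_q(n,d)$ | all $q\ge3$ | Theorem 2.1 |

By [3, Theorem 3.4], a GBTD$_\lambda(k,m)$ is equivalent to an ESWC$(n,n-\lambda)_m$ of size $km$, where $n=\lambda(km-1)/(k-1)\ge\lambda m$. Here $B_m(n,n-\lambda)=km$, so we obtain the following.

**Corollary 2.2.** Let $k\ge2$, $m\ge3$ and $\lambda m\ge(2k)^C$. A GBTD$_\lambda(k,m)$ exists if and only if $k-1$ divides $\lambda(m-1)$.

The hypothesis $q\ge3$ is needed. For odd $t$, a binary code attaining $B_2(5t,3t)=6$ would have all distances odd, which is impossible. The theorem also cannot be extended to all $s>0$, for any alphabet.

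**Proposition 2.3.** If $s=1$ and $n>1$, then $A_q^{ESW}(n,d)<B_q(n,d)$.

*Proof.* Here $B_q(n,d)=qd=n(q-1)+1$, and a code of this size $M$ is equidistant. Replace each symbol $a$ by $e_a-\mathbf 1/q\in\mathbb R^q$. The codewords become the vertices of a regular simplex centred at the origin of a space of dimension $M-1$. Hence $\sum_x\langle x,u\rangle^2=(M/q)|u|^2$ for all $u$ in that space. Summing over the $q$ constant words $u$ gives $Mn(q-1)/q$. Since $n\equiv1\pmod q$, the same sum for an ESWC is $M(q-1)/q$. ∎

In this example $k=d\ge n/2$. So Theorem 2.1 is false for $C<1$, and a polynomial lower bound on $n$ is necessary.

### 2.3 Standard Results

A transversal design TD$(h,u)$ is a decomposition of the complete $h$-partite graph with parts of size $u$ into copies of $K_h$. A TD$(h+1,u)$ yields a resolvable TD$(h,u)$. We use the following facts.

* **Wilson [19].** There is an absolute constant $c_0$ such that a TD$(h,u)$ exists whenever $h\ge2$ and $u\ge h^{c_0}$.
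* **Barber *et al.* [1, Theorem 1.2].** Let $u$ be large. A tripartite graph with parts of size $u$ has a triangle decomposition if each vertex has equal degrees, at least $0.99u$, into the other two parts.
* **Hajnal and Szemerédi [9].** A graph on $qr$ vertices with maximum degree below $q$ has a proper $q$-colouring with classes of size $r$.
* **Integral flows.** The entries of a real matrix can be rounded up or down so that each row sum and column sum is also rounded up or down. Further, let $f$ be a zero-sum integer vector on the vertices of a digraph. If at least $|f(S)|$ arcs leave each vertex set $S$, then some set of arcs has net inflow $f$.
* **Local Lemma.** Events determined by independent variables can all be avoided if, for each event, the events sharing a variable with it have total probability at most $1/4$.
* **Chernoff bound.** Expose variables $Z_i\in[0,1]$ in order, and let $0<\delta\le1$. The probability that their conditional expectations sum to at most $\mu$ while $\sum Z_i\ge(1+\delta)\mu$ is at most $e^{-\delta^2\mu/3}$. The analogous bound holds for the lower tail.

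## 3 Constructions of Equitable Symbol Weight Codes

From now on $M=B_q(n,d)=kq+r$ and $P=P(M)$. We must construct an ESWC of size $M$. If $M=q$, the words $(x+1,\dots,x+n)$, $x\in\mathbb Z_q$, suffice. So assume $M>q$, and hence $\lambda\ge1$.

### 3.1 Codes, Packings and Cliques

Take disjoint *parts* $X$, $R$, $Y$, consisting of points, symbols and columns. For $j\in\{k,k+1\}$, a *clique of type $j$* consists of $j$ points, one symbol and one column. Only four *kinds* of pairs occur in cliques, namely $XX$, $XR$, $XY$ and $RY$. We ignore all other pairs.

An *array* is a family $\mathcal B$ of cliques with $\partial\mathcal B=1$ on $X\times Y$ and on $R\times Y$. Equivalently, it is an $R\times Y$ array of blocks of size $k$ or $k+1$ in which each column partitions $X$. Following [17, 3], assign to each point the word listing the rows in which it appears. Then $\partial\mathcal B(xx')$ is the number of agreements of two words, and $\partial\mathcal B(xa)$ is the frequency of $a$ in the word of $x$.

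Thus we need an array with $|X|=M$, $|R|=q$, $|Y|=n$ and
$$\partial\mathcal B(xx')\le\lambda,\qquad \partial\mathcal B(xa)\in\{\lfloor n/q\rfloor,\lceil n/q\rceil\}. \tag{2}$$
Such an array is a GBTP in the sense of [3].

**Lemma 3.1.** There is a periodic sequence of edges of $K_X$, with each edge once per period, such that the multigraph $S(t)$ of its first $t$ terms always has degrees differing by at most one.

*Proof.* For even $M$, list the factors of a 1-factorization. For odd $M$, decompose $K_X$ into Hamilton cycles. List each cycle $(v_i)_{i\in\mathbb Z_M}$ as $v_{2i}v_{2i+1}$ for $i=0,\dots,M-1$. ∎

### 3.2 Long Codes

**Proposition 3.2.** If $q\ge3$ and $n\ge M^{30}$, then an array satisfying (2) exists.

*Proof.* Regard a column as a partition of $X\cup R$. Let $G$ equal $S(nP)$ on $X$, and a rounding of the constant matrix $n/q$ on $X\times R$. By (1), it suffices to find $n$ columns whose pair counts are $G$.

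Choose $Z\in\{X,R\}$ at random. Since $q\ge3$ and $M>q$, there are a column $c$ and vertices $u,u'\in X$, $v,v'\in Z$ such that $u,v$ lie in one set of $c$ and $u',v'$ lie in two further sets. Apply uniformly random permutations of $X$ and $R$ to this configuration. Let $\sigma=(u\,u')$ and $\tau=(v\,v')$, and take the two columns $\sigma c$ and $\tau c$. Each is uniformly distributed. Replacing them by $c$ and $\sigma\tau c$ subtracts exactly $[u,u';v,v']$ from the pair counts.

Take $\lfloor n/2\rfloor$ independent such couples, and one more column if $n$ is odd. By the Chernoff bound, we may assume that every pair count is within $n^{2/3}$ of $G$, and that every square in $K_X$ or $X\times R$ belongs to at least $n/5M^4$ couples.

We first correct degrees. If a point $x$ has larger degree into $X$ than it has in $G$, then some $x'$ has smaller degree than in $G$. The degrees in $G$ differ by at most one, so in some column $x$ lies in a larger block than $x'$. Exchange them there. Correct the degrees of the symbols in the same way. This takes at most $2M^2n^{2/3}$ exchanges. The remaining error $D$ has $\|D\|_1\le9M^3n^{2/3}$, and has zero degrees on each of $K_X$ and $X\times R$.

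If $D\ne0$ on one of these graphs, walk along four edges of alternating sign. Some four consecutive vertices of the walk are distinct. Subtracting the appropriate square on them lowers $\|D\|_1$ by at least two. Hence $D$ is a sum of at most $5M^3n^{2/3}$ squares. Since $6M^3n^{2/3}\le n/5M^4$, there are enough untouched couples to subtract them all. ∎

### 3.3 Codes with Slightly More than $q$ Words

**Proposition 3.3.** If $k=1$, $r\le q/1000$ and $q$ is sufficiently large, then an array satisfying (2) exists.

*Proof.* Decompose $K_X$ into matchings of size $\lfloor M/2\rfloor$ and run through them cyclically. Begin each matching with $r$ edges disjoint from the preceding $r$ edges. Cut this sequence into runs of $r$ edges, and let the runs be the blocks of size two in successive columns. By (1), the first $n$ columns use each pair at most $\lambda$ times.

It suffices to assign symbols to each batch of $q$ columns so that every point receives every symbol once. Columns after the $n$th are then discarded.

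A batch has $qr$ edges and maximum degree at most $2r+2\le4r$. Each edge shares a point or a column with fewer than $9r$ others. By the Hajnal–Szemerédi theorem, we can give such edges different symbols and use every symbol $r$ times. Delete the pairs of the resulting cliques from the complete tripartite graph on $X$, $R$ and the batch. Every vertex now has equal degrees into the other two parts; for symbols and columns both are $q-r$.

For each of $r$ points in turn, Hall's theorem gives a perfect matching between its two neighbourhoods. Remove the resulting triangles and the point. What remains has parts of size $q$, and each vertex has equal degrees, at least $q-4r$, into the other two. Its triangle decomposition [1] completes the batch. ∎

## 4 Proof Strategy of Theorem 2.1

Until the final paragraph of Section 7, assume that $k\ge2$ or $r>q/1000$. Put $\pi_{k+1}=r/q$ and $\pi_k=1-r/q$. Fix a *main type* $j\ge2$ with $\pi_j\ge1/1000$.

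Let $c_1,c_2,c_3$ be absolute constants, each sufficiently large in terms of the preceding ones. Choose a prime $p\in[c_2k,2c_2k]$ and assume $q\ge p^{c_3}$. Let $N$ be the power of $p$ in $[q^{0.9},pq^{0.9})$, and put
$$\eta=p^{-c_2},\qquad \varepsilon=\eta^3,\qquad L=q/N.$$
We write $f\lesssim g$ for $f\le p^{O(1)}g$. Constants in $O(\cdot)$ are absolute and independent of $c_1,c_2,c_3$. A quantity is *bounded* if it is at most $p^c$, where $c$ depends only on $c_2$. By the choice of $c_3$, the bounded quantities below are less than $q^{0.01}$.

We shall concatenate $\lambda$ arrays. Each has prescribed pair counts, and is obtained by blowing up a small approximate solution and correcting the errors.

**Definition 4.1.** Let $|X|=M$, $|R|=q$ and $|Y|=m$, where $q\le m=O(q)$. Put $D_j(v)=jmq/M$, $m$ or $q$ according as $v$ lies in $X$, $R$ or $Y$. A multigraph $G$ is a *target* if $G=1$ on $X\times Y$ and $R\times Y$, and there are nonnegative integers $d_j(v)$ such that:

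1. the degrees of $v$ into the three parts are those of a vertex lying in $d_j(v)$ cliques of each type $j$;
2. on each part, $d_j$ has average $\pi_jD_j$ and differs from this average by at most two.

**Definition 4.2.** A *template* is an array $\mathcal T$ on parts $X_0,R_0,Y_0$ such that, with $T=\partial\mathcal T$, the following hold.

* (T1) The number of cliques of type $j$ through a vertex depends only on its part. The proportion $\pi_j^*$ of cliques of type $j$ is at most $(1+\varepsilon)\pi_j$.
* (T2) On $X_0$, $T$ is a simple graph of minimum degree at least $(1-\varepsilon)|X_0|$. On $X_0\times R_0$, we have $1\le T=O(1)$.
* (T3) Let $\bar T$ be $T$ with its values on $X_0\times R_0$ replaced by their average. Then $2T-\bar T=\partial\omega$ for some nonnegative weighting $\omega$ of cliques.

Applying (T1) to both types gives $|\pi^*_j-\pi_j|\le\varepsilon$.

Suppose that $X,R,Y$ are partitioned into *classes* of sizes in $[(1-\varepsilon)N,N]$, indexed by $X_0,R_0,Y_0$. We then regard $T$ as a function on pairs of vertices, equal to zero inside a class. A target $G$ *fits* the template if
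$$G=T+G^+-G^-,$$
where $G^+$ is a multigraph with $\Delta(G^+)\lesssim\varepsilon q$, and $G^-\le T$ is a simple graph with $\Delta(G^-)\le\varepsilon N$.

## 5 Recursive Constructions

### 5.1 Decomposing Nearly Complete Multipartite Graphs

For simple graphs with equal parts and fixed $h$, the next result follows from [1]. We need it with polynomial bounds.

**Lemma 5.1.** Let $3\le h\le p$ and $\gamma=p^{-c_1}$. Let $G$ be an $h$-partite multigraph with parts of size at most $N$. Suppose that each vertex has the same degree, at most $N$, into every other part, and has at least $(1-\gamma)N$ distinct neighbours in each. Then $G$ decomposes into copies of $K_h$.

*Proof.* Pad the parts with dummy vertices, and identify each with $\mathbb F_N$ by an independent random bijection. Fix distinct $\alpha_1,\dots,\alpha_h\in\mathbb F_p$. A *line* of slope $b$ is a transversal $(a+\alpha_ib)_{i\in[h]}$. Vertices $x,y$ in different parts lie on a unique line $\langle x,y\rangle$. A line is *good* if all its pairs are edges of $G$, and *bad* otherwise.

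The lines through a vertex induce a uniformly random perfect matching between any two other parts. This matching contains $t$ non-edges between real vertices with probability at most $(\gamma N)^t/t!$. Taking $t=\lceil6\gamma N\rceil$, we may fix the bijections so that every real vertex is on $\lesssim\gamma N$ bad lines. There are then $\lesssim\gamma N^2$ bad lines in all.

Start with the good lines, and let $\Lambda$ be the multigraph of uncovered edges. Each real vertex has the same $\Lambda$-degree, which is $\lesssim\gamma N$, into every other part. List the vertices of part $i$ with these multiplicities as *tokens* $v_{s,i}$. The index $s$ has the same range for all $i$. Between two parts, $\Lambda$ can be regarded as a perfect matching of tokens.

We now describe modifications in terms of *variables*, which will be independent and uniform in $\mathbb F_N$.

*Correcting the degrees.* For each $s$, add the transversal of variables $(w_{s,1},\dots,w_{s,h})$. For each $s$ and $i$, let $\ell_{s,i}$ be the line through $w_{s,i}$ with variable slope $b_{s,i}$, and replace $w_{s,i}$ by $v_{s,i}$ in it. Between parts $i$ and $j$, the uncovered signed graph is now
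$$\Lambda_{ij}-\sum_s\Big(w_{s,i}w_{s,j}+v_{s,i}\ell_{s,i}(j)-w_{s,i}\ell_{s,i}(j)+\ell_{s,j}(i)v_{s,j}-\ell_{s,j}(i)w_{s,j}\Big).$$
Treat the six expressions for each $s$ as distinct formal vertices. Each meets one positive and one negative edge. So this graph is a union of alternating cycles of length at least six.

Inside each cycle $a_1\dots a_{2t}$, draw a cycle $a'_1\dots a'_{2t}$ of *new* variables, with $a_s'$ in the part opposite to $a_s$. Add the edges $a_sa_s'$ for all $s$, and the chords $a'_sa'_{2t+1-s}$ for $1<s<t$. Orienting the faces coherently expresses the cycle as a sum of squares. Each formal edge is negative in at most one square, and no negative edge joins two tokens. Every square has a new vertex in each of its two parts.

*Adding a square.* Consider the $2p$ lines $\langle a,b\rangle$ with $a\in\{x,x'\}$ and $b$ in a coset of $\mathbb F_p(x'-x)$. In any other part, the lines through $x$ and those through $x'$ cover the same coset. So exchanging $x$ and $x'$ in these lines changes no pair count.

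For each square $[x,x';y,y']$, take a further variable $z$ in the part of $y$, and make three such exchanges:

* exchange $x,x'$ in $W_0=\{\langle a,b\rangle:a\in\{x,x'\},\ b\in z+\mathbb F_p(x'-x)\}$;
* exchange $y,z$ in $W_1=\{\langle a,b\rangle:a\in x+\mathbb F_p(z-y),\ b\in\{y,z\}\}$;
* exchange $y',z$ in $W_2=\{\langle a,b\rangle:a\in x'+\mathbb F_p(z-y'),\ b\in\{y',z\}\}$.

View these lines as affine functions of the variables. Then $W_0\cap W_1=\{\langle x,z\rangle\}$ and $W_0\cap W_2=\{\langle x',z\rangle\}$. Also $W_1\cap W_2=\emptyset$, because $x'-x$ involves a new variable that is absent from $y'-y$. The two common lines are changed in both coordinates. Hence the total change in pair counts is
$$(x'y-x'z-xy+xz)+(xy'-xz-x'y'+x'z)=[x,x';y,y'].$$
It remains to choose the variables so that all the modified lines are good and distinct.

*Choosing the variables.* We first check that the modified lines are distinct as affine functions. Every line used for a square involves that square's own variable $z$, except for the two lines through its negative edges. A negative edge containing a new vertex is determined by its new vertices. The remaining lines are $\langle w_{s,i},w_{s,j}\rangle$, $\ell_{s,i}$ and $\langle v_{s,i},\ell_{s,i}(j)\rangle$. Those among them that involve the same variables have the distinct slopes $b_{s,i}$ and $b_{s,i}+(w_{s,i}-v_{s,i})/(\alpha_j-\alpha_i)$, $j\ne i$.

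The formulas show that each modified line is either uniform among all $N^2$ lines, or uniform among the $N$ lines through a token of its square. In the latter case we call it *confined* to that vertex. There are $\lesssim\gamma N^2$ modified lines. Of these, $\lesssim\gamma N$ are confined to any given vertex, and $\lesssim1$ involve any given variable. Each involves $O(1)$ variables.

A modified line is bad with probability $\lesssim\gamma$. Two modified lines coincide with probability at most $1/N$. This improves to $1/N^2$ unless they share a variable or are confined to the same vertex. So the unwanted events involving a given variable have total probability $\lesssim\gamma+1/N$. The Local Lemma completes the proof. ∎

### 5.2 Sums of Squares

**Lemma 5.2.** Let $\Gamma_0$ be the support of $T$ on one of the four kinds of pairs of classes. Let $D$ be an integer function on $\Gamma_0$ with zero degrees and $|D|\le B$. Then $D$ is a sum of squares of $\Gamma_0$, each used $\lesssim B/L^2+L^4$ times.

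*Proof.* Each part has between $L$ and $p^{O(1)}L$ classes. We construct a random identity $D=\sum_eD(e)Z_e$, in which each $Z_e$ is a sum of at most four squares.

If $\Gamma_0$ is complete bipartite, choose $u_0,v_0$ uniformly from the two sides and take $Z_{uv}=uv-uv_0-u_0v+u_0v_0$.

Otherwise $\Gamma_0$ is nearly complete. Choose a random triangle $zz'z''$. For each $v$, choose a random common neighbour $f(v)$ of $v$ and $z$. Let $Z_{uv}$ be the closed walk
$$u,\ v,\ f(v),\ z,\ z',\ z'',\ z,\ f(u),\ u$$
with alternating signs, beginning with $+$. Joining $u,f(v),z',z$ to a random common neighbour splits it into four squares, where degenerate squares are zero.

In both cases the identity holds because $D$ has zero degrees. For a uniformly random edge $e$, each square of $Z_e$ equals a given square with probability $\lesssim L^{-4}$. Taking expectations writes $D$ as a nonnegative real combination of squares, with coefficients $\lesssim B/L^2$.

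Round the coefficients down. The remainder is an integer function with zero degrees and entries $\lesssim L^2$. Any one outcome of the identity writes it as a sum of $\lesssim L^4$ squares. ∎

### 5.3 From Templates to Arrays

**Proposition 5.3.** If a target $G$ fits a template, then $G=\partial\mathcal B$ for some array $\mathcal B$.

*Proof.* Let $\Gamma$ be the set of vertex pairs with $T>0$. The letters $I$ and $J$ denote classes.

**Step 1: the bulk.** For each $\tau\in\mathcal T$, pad its classes to size $N$ and take the $N^2$ lines on them. Delete the lines of $\lceil(\eta+\eta^2)N\rceil$ slopes, and all lines through dummy vertices. Call the remaining family $\mathcal B_\tau$. Each vertex in a class of $\tau$ lies in $(1-\eta-\eta^2\pm p^{O(1)}\varepsilon)N$ of its cliques.

**Step 2: random switches.** Number the places of a clique of type $j$ as $1,\dots,j+2$ in some order. Take vertices $u,u'$ for place 1, and vertices $z_{i,t}$, $t\in\mathbb Z_p$, for each place $i\ge2$. Put $v=z_{2,0}$, and take one more vertex $v'$ for place 2. A *switch* consists of the $2p$ cliques
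$$\{u\}\cup\{z_{i,t}:i\ge2\},\qquad\{u'\}\cup\{z_{i,t+i}:i\ge2\}\qquad(t\in\mathbb Z_p),$$
with $v$ replaced by $v'$ in the second family.

To *flip* the switch is to exchange $u$ and $u'$. If its vertices are distinct, its cliques are edge-disjoint in both states, and flipping adds $[u,u';v,v']$ to the pair counts. Its *pairs* are those covered in either state.

A *random switch* has type $j$ with probability $\pi_j^*$, a random order of places, and independent uniform vertices from the appropriate parts. There is one exception: with probability $1-\eta^{1/4}$ the switch is declared *local*, and then $u'$ is uniform in the class of $u$. A *random filler* is a single clique. Its classes are chosen with probability proportional to $\omega$, and its vertices are uniform in those classes.

Perform $\lfloor\eta mq/4p\rfloor$ switch trials and $\lfloor\eta mq/2\rfloor$ filler trials independently, in order. *Accept* a trial if its vertices are distinct and its pairs lie in $\Gamma\setminus G^-$ and in no earlier trial. We claim that the following hold with positive probability.

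* (a) For all $v$ and $J$, the accepted cliques cover $\eta T(v,J)\pm p^{O(1)}\eta^2N$ pairs from $v$ to $J$. The nonlocal switches have $\lesssim\eta^{5/4}N$ such pairs.
* (b) The number of accepted cliques of type $j$ through $v$ is between $1-p^{O(1)}\eta$ and $1+p^{O(1)}\varepsilon$ times $\eta\pi_j^*D_j(v)$.
* (c) Each square of classes occurring in Lemma 5.2 is represented by $\gtrsim\eta^{5/4}N^2/L^2$ accepted nonlocal switches.
* (d) Let $J\ne J'$ lie in one part and be adjacent to $I$ in $\Gamma$, and let $S\subseteq I$. Then $\gtrsim\eta|S||I\setminus S|/L$ accepted local switches have $u\in S$, $u'\in I\setminus S$, $v\in J$ and $v'\in J'$.

First ignore rejections. Each clique of a switch has independent uniform vertices, and the types occur in the same proportions as in $\mathcal T$. So, up to a factor $1\pm O(\varepsilon)$, the switches cover a pair of $\Gamma$ an expected $\eta\bar T/2$ times. Likewise the fillers cover it an expected $\eta(2T-\bar T)/2$ times. The sum is $\eta T$.

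The degrees of a vertex determine how many cliques of each type contain it. Hence $\omega$ and $\mathcal T$ have the same type counts at every vertex, and the expected count in (b) is $(1\pm O(\varepsilon))\eta\pi_j^*D_j(v)$. A nonzero $\pi_j^*$ is at least $1/|R_0|$, so all these nonzero expectations exceed $q^{1/2}$. The Chernoff bound now gives (a) and (b) before rejections. It also shows that, with high probability, the trials have $\lesssim\eta N$ pairs between any vertex and any class.

While the last bound holds for the earlier trials, the next trial is rejected with probability $\lesssim\eta$. This remains true if we prescribe its type, order and locality, together with any one of the following, consistently with $\Gamma$:

* one vertex, possibly with the class of a vertex paired with it;
* the classes of $u,u',v,v'$;
* distinct vertices $u,u'$ and the classes of $v,v'$.

Indeed, by (T2) the unprescribed classes of a switch create a pair outside $\Gamma$ with probability $\lesssim\varepsilon$, and a filler never has such a pair. Given all the classes, each pair has an end that is uniform in its class and independent of the other end. So the pair lies in $G^-$ or in an earlier trial with probability $\lesssim\eta$. A repeated vertex has probability $\lesssim1/N$.

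The Chernoff bound therefore limits the losses in (a) and (b) as claimed. It also gives (c) and (d), whose right sides are the expected counts up to factors $p^{O(1)}$. For (d), a set with $\min(|S|,|I\setminus S|)=t$ fails with probability at most $\exp(-tq^{1/2})$, and $I$ has at most $2N^t$ such subsets. This proves the claim. Fix such an outcome.

**Step 3: exact degrees.** Let $\delta_j(v)$ be $d_j(v)$ minus the number of cliques of type $j$ through $v$ chosen so far. By (T1), Step 1 and (b),
$$\delta_j(v)=(\pi_j-\pi_j^*+\kappa\pi_j^*)D_j(v)\pm2,\qquad \eta^2/2\le\kappa=\kappa_j(v)\lesssim\eta^2.$$
The sums of $\delta_j$ over $X,R,Y$ are $jt_j,t_j,t_j$ for some integer $t_j$. Moreover,
$$0\le\delta_j(v)\lesssim\min(\eta^2q,\ t_j/q). \tag{3}$$
If $\pi_j^*>0$, this follows from the formula and (T1). If $\pi_j^*=0$, it holds because $\delta_j=d_j$, and either $\pi_j=0$ or $1/q\le\pi_j\le\varepsilon$. For the main type, we also have $\delta_j(v)\gtrsim\eta^2q$, which far exceeds $\Delta(G^+)$.

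Create $t_j$ empty cliques of each type $j$. Fix each edge of $G^+$ in its own clique of the main type. Fill the remaining, *free*, places so that each $v$ occupies $\delta_j(v)$ places of type $j$ in total. Let $F'$ be the multiset of pairs in these cliques, other than the fixed edges. It may contain loops.

A member of $F'$ is *faulty* if it is repeated, lies outside $\Gamma\setminus G^-$, or is a pair of an accepted trial. Choose the filling to minimize first the number of loops, and then
$$\Phi=\#\{\text{faulty members}\}+\sum_{v,J}\max\big(0,\ F'(v,J)-\eta^{3/2}N\big).$$
We show that $\Phi=0$. Call a pair *blocked* if a new copy of it would be faulty, or if it joins $v$ to $J$ with $F'(v,J)\ge\eta^{3/2}N/2$. Since $\Delta(F')\lesssim\eta^2q$, each $v$ has $\lesssim\eta^{1/2}L$ such classes $J$, and each $J$ has $\lesssim\eta^{1/2}q$ such vertices $v$. So every vertex is in $\lesssim\eta^{1/2}q$ blocked pairs.

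Suppose $\Phi>0$. Take a loop if there is one, and otherwise any pair contributing to $\Phi$. Take a free place of this pair. Consider exchanging its occupant with that of another free place of the same type and part. By (3), all but a fraction $\lesssim\eta^{1/2}$ of the choices lie in a disjoint clique and create no blocked pair.

Such an exchange removes a loop, if we took one, and creates none. If there were no loops, the new pairs are distinct and cause no excess over $\eta^{3/2}N$, so $\Phi$ decreases. Both cases contradict minimality.

The cliques of Steps 2 and 3 therefore have pair counts $G^++F$, where $F$ is a simple subgraph of $\Gamma\setminus G^-$. This remains true after any flips.

**Step 4: balancing between classes.** The uncovered signed graph is
$$E=T-G^--F-\sum_\tau\partial\mathcal B_\tau.$$
It is supported on $\Gamma$, and each vertex has degree zero into each part. By Step 1, (a) and $\Phi=0$, we have $|E(v,J)|\lesssim\eta^{3/2}N$. We flip switches to make every $E(v,J)$ zero.

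Apply Lemma 5.2 to $D(IJ)=\sum_{v\in I}E(v,J)$ on each kind of pair. Each square is needed $\lesssim\eta^{3/2}N^2/L^2+L^4$ times, which is fewer than (c) supplies. Flipping these nonlocal switches makes $D=0$. By (a), we still have $|E(v,J)|\lesssim\eta^{5/4}N$.

Now fix $I$, and let $J$ range over the $t\ge L/2$ classes adjacent to $I$ in one part. The vectors $e_J=(E(v,J))_{v\in I}$ each have sum zero, and $\sum_Je_J=0$. We need zero-sum integer vectors $f_{JJ'}$ with
$$e_J=\sum_{J'\ne J}(f_{JJ'}-f_{J'J}),\qquad\|f_{JJ'}\|_\infty\lesssim\eta^{5/4}N/L+L.$$
To find them, round $e_J/t$ to a zero-sum integer vector $g_J$, and begin with $f_{JJ'}=g_J$. The residuals $e_J-tg_J+\sum_{J'}g_{J'}$ have entries at most $2t$ in absolute value, and they sum to zero. Fix $J_0$, and add the residual of each $J\neq J_0$ to $f_{JJ_0}$.

Regard each accepted local switch with $u\in I$, $v\in J$ and $v'\in J'$ as an arc $u\to u'$. By (d), the number of arcs leaving $S\subseteq I$ is $\gtrsim(\eta N/L)\min(|S|,|I\setminus S|)$, which is at least $|f_{JJ'}(S)|$. So some set of arcs has net inflow $f_{JJ'}$.

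Flipping these switches subtracts $f_{JJ'}$ from $e_J$ and adds it to $e_{J'}$. No other vertex-to-class degree changes, because $u$ and $u'$ share a class. After doing this for all $I,J,J'$, we have $E(v,J)=0$ everywhere.

**Step 5: completion.** Assign each adjacent pair of classes to one $\tau\in\mathcal T$ containing it. Let $G_\tau$ be $\partial\mathcal B_\tau$ plus the restriction of $E$ to the class pairs assigned to $\tau$. On these pairs,
$$G_\tau=T-\sum_{\tau'\ne\tau}\partial\mathcal B_{\tau'}-G^--F\ \ge\ 1-G^--F\ \ge\ 0.$$
So $G_\tau$ is a multigraph with the same vertex-to-class degrees as $\partial\mathcal B_\tau$. Each of its vertices has at least $(1-p^{O(1)}\eta)N$ distinct neighbours in every other class of $\tau$. Since $c_2$ is large in terms of $c_1$, Lemma 5.1 decomposes every $G_\tau$. These decompositions, together with the cliques of Steps 2 and 3, form $\mathcal B$. ∎

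## 6 Direct Constructions

We build a template from transversal designs. The first step mixes the two block sizes.

**Lemma 6.1.** There are a bounded integer $H_0\ge\varepsilon^{-2}$ and a bounded list of partitions of a bounded set with the following properties.

1. Each partition has a single block size, $k$ or $k+1$.
2. No pair is covered twice, and each point shares a block with a fraction between $1-\varepsilon^2$ and $1-1/H_0$ of the points, not counting itself.
3. The proportion $\pi_j^*$ of blocks of size $j$ satisfies $|\pi_j^*-\pi_j|\le H_0^{-2}$ and $\pi_j^*\le(1+\varepsilon)\pi_j$.

*Proof.* For $j\in\{k,k+1\}$ with $j\ge2$, let $g_j$ be the least power of $j$ exceeding $\varepsilon^{-2}$. Put $H_0=p^{c_0}\prod_jg_j$, taking $c_0$ to be an integer.

Split $H_0$ points into $j$ equal groups and place a resolvable TD on them. Repeat this inside all groups simultaneously until there are $g_j$ groups. This gives a resolvable packing $\mathcal D_j$ with block size $j$. In it, each point misses at most $\varepsilon^2H_0$ points, including itself.

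Take a resolvable TD$(H_0,N_0)$ with $N_0=(2H_0)^{c_0+3}$. If $k\ge2$, fill the blocks of $t$ parallel classes with $\mathcal D_{k+1}$, and all other blocks with $\mathcal D_k$. If $k=1$, fill every block with $\mathcal D_2$ and add $t$ partitions into singletons. Properties 1 and 2 hold.

As $t$ varies, $\pi^*_{k+1}$ sweeps the unit interval in steps of size $O(1/N_0)$. Choose $t$ so that the smaller of $\pi_k,\pi_{k+1}$ is approximated from below. This gives property 3. For $k=1$, the number $t$ is bounded because $\pi_2\ge1/1000$. ∎

The next construction is the standard direct product, with a cyclic shift of columns and symbols.

**Lemma 6.2 (Inflation).** Let $\Pi_t$, $t\in\mathbb Z_l$, be partitions of $[H]$ into blocks of size $k$ or $k+1$. Number the blocks of $\Pi_t$ by $\mathbb Z_{b_t}$, and let $\Pi_t(i)$ be the number of the block containing $i$. For each $e\ge(H+2)^{c_0}$, there is an array with $el$ points above each $i\in[H]$, with $el^2$ columns, and with symbols $(g,t,z)$ for $g\in[e]$, $t\in\mathbb Z_l$, $z\in\mathbb Z_{b_t}$, such that:

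1. each column contains $e$ blocks above every block of every $\Pi_t$;
2. points above $i\ne i'$ share as many blocks as $i$ and $i'$ do, and points above the same $i$ share none;
3. a point above $i$ receives $(g,t,z)$ exactly $\#\{0\le w<l:w\equiv z-\Pi_t(i)\pmod{b_t}\}$ times.

*Proof.* Let $U=[e]\times\{0,\dots,l-1\}$. Use two groups of a TD$(H+2,el)$ to index its blocks by $U\times U$. The other $H$ groups form the point set. The columns are the pairs $(c,y)\in U\times\mathbb Z_l$.

For symbol $(g,t,z)$ and column $(c,y)$, take $0\le w<l$ with $w\equiv y-t\pmod l$. Put in this cell the points of the TD block $(c,(g,w))$ that lie above block $z-w$ of $\Pi_t$.

A point and a column determine $(g,w)$, then $t$, and then $z$. So each column is a partition. Two points in different groups determine $(c,g,w)$, and $t$ runs over $\mathbb Z_l$ as $y$ does. A point and $(g,w)$ determine $c$. The three properties follow. ∎

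Define
$$f(x)=\frac{(k+x)^2}{k(k-1+2x)}.$$
For $x\in[0,1]$, with $x\ge1/2000$ if $k=1$, we have $1+1/(k+1)\le f(x)=O(1)$ and $f'(x)=O(1)$.

**Proposition 6.3.** There are bounded integers $H,l,b$ and $e_1\ge H_0^2$, and partitions $\Pi_t$, $t\in\mathbb Z_l$, of $[H]$ into $b$ numbered blocks, such that:

1. the block sizes of each $\Pi_t$, in order, form $e_1$ repetitions of one sequence;
2. $H/b=M/q+O(\varepsilon^2)$ and $1/(2H_0)\le f(r/q)-l/b=O(\varepsilon^2)$;
3. every inflation of these partitions is a template.

*Proof.* Let the list in Lemma 6.1 have $\beta$ blocks in total. Inflate it with a sufficiently large bounded multiple $e_1\ge H_0^2$ of $\beta$. Let the $\Pi_t$ be the columns of the result. Each has $b=e_1\beta$ blocks, which we number so that their sizes have period $\beta$. This gives property 1. Also $\beta\mid l$.

Inflation preserves the proportions $\pi_j^*$. It also preserves the proportion $\sigma\in[1-\varepsilon^2,1-1/H_0]$ of ordered pairs that are covered. Counting points and pairs gives $H/b=k+\pi^*_{k+1}$ and $l/b=\sigma f(\pi^*_{k+1})$. This proves property 2, and shows that $1\le l/b=O(1)$.

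Now inflate the $\Pi_t$ with any admissible $e$. All points have the same type counts, since this holds in Lemma 6.1 and is preserved by inflation. All columns have the same type counts by Lemma 6.2. For each $c$, the symbol $(g,t,z)$ receives blocks above those numbered $z-w$, $0\le w<l$, and these form whole periods. So (T1) holds. Lemma 6.2 also gives (T2).

For (T3), put $\phi(s)=\#\{0\le w<l:w\equiv s\pmod b\}$. Then $\phi(s)\ge\lfloor l/b\rfloor\ge l/2b$. Choose a symbol $(g,t,z)$ and a column uniformly and independently. Choose $s\in\mathbb Z_b$ with probability $(2\phi(s)-l/b)/l$. Above each element of block $z-s$ of $\Pi_t$, choose a uniform point. Let $\omega$ be $|R_0||Y_0|=e^2l^3b$ times the distribution of this clique.

By Lemma 6.2(3), $\partial\omega=2T-l/b$ on $X_0\times R_0$. The chosen block is uniform among all $lb$ blocks, so $\partial\omega=T$ on the other three kinds of pairs. ∎

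## 7 Existence of Optimal Equitable Symbol Weight Codes

**Lemma 7.1.** Under the assumptions of Section 4, an array satisfying (2) exists.

*Proof.* Put $\nu_i=\lfloor in/\lambda\rfloor$ for $0\le i\le\lambda$, and $m_i=\nu_i-\nu_{i-1}$. We construct targets $G_1,\dots,G_\lambda$, where $G_i$ has $m_i$ columns. By the maximality of $M$,
$$\frac{\binom{M+1}2}{P+k}<\frac n\lambda\le\frac{\binom M2}{P}.$$
Both ends are $qf(r/q)+O(1)$. Hence $m_i=qf(r/q)+O(1)\ge q$. If $r=q-1$, both ends would equal $M/k$. So $q-r\ge2$.

Inflate the partitions of Proposition 6.3 with the least $e$ for which $N|X_0|\ge M$, $N|R_0|\ge q$ and $N|Y_0|\ge\lceil n/\lambda\rceil$. Then $e\ge q^{0.05}$, so $e$ is admissible. Divide $X$, $R$ and each set of $m_i$ columns into classes as equally as possible. By Proposition 6.3(2), the class sizes lie in $[(1-\varepsilon)N,N]$. For $x\in X$, let $\Pi_t(x)$ denote the block number of the element of $[H]$ below its class.

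*Pairs of points.* Let $s_i=i\binom M2-\nu_iP\ge0$. On $X$, define
$$G_i=K_X-S(s_i)+S(s_{i-1}).$$
Since $|s_i-s_{i-1}|\lesssim q$, Lemma 3.1 shows that $G_i$ is $K_X$ plus or minus a simple graph of maximum degree $\lesssim1$. Also $\sum_iG_i=\lambda K_X-S(s_\lambda)\le\lambda$.

*Points and symbols.* Let $R_t$ consist of the symbols in the classes $(g,t,z)$ with a given $t$. Divide the circle $\mathbb R/\mathbb Z$ into equal arcs, starting at $0$, and give these to the symbols of $R_t$ in order of $z$. For the same $t$, divide the circle into $M$ equal arcs, and give these to the points in order of $\Pi_t(x)$. By Proposition 6.3(1), the arcs lie within $2/e_1$ of $z/b$ and $\Pi_t(x)/b$ respectively.

For $a\in R_t$, choose $\xi$ and $\xi'$ uniformly from the arcs of $a$ and $x$, and set
$$\widetilde W_i(xa)=\mathbb E\,\#\{y\in[0,\nu_i/q):y\equiv\xi-\xi'\pmod1\}.$$
The entries of this matrix lie between $\lfloor\nu_i/q\rfloor$ and $\lceil\nu_i/q\rceil$. They sum to $\nu_i$ at each point and to $\nu_iM/q$ at each symbol. An entry is an integer unless the range of $\xi-\xi'$ contains $0$ or $\nu_i/q$ modulo $1$. So each vertex meets only $O(kl)$ nonintegral entries.

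Round $\widetilde W_i$ to an integer matrix $W_i$ as in Section 2.3. On $X\times R$, put $G_i=W_i-W_{i-1}$. This is nonnegative because $m_i\ge q$. The sum $\sum_iG_i=W_\lambda$ has entries $\lfloor n/q\rfloor$ or $\lceil n/q\rceil$. Finally, put $G_i=1$ on all pairs containing a column.

*Each $G_i$ is a target.* The degrees of $G_i$ determine integers $d_j(v)$ with the averages required by Definition 4.1. For columns, they are $q-r$ and $r$. For points and symbols, the sum of $d_j(v)$ over $G_1,\dots,G_i$ is the floor or ceiling of its average, by Lemma 3.1 and the rounding. So $d_j(v)$ is within two of its average.

If $\pi_j=0$, then $d_j=0$. Otherwise the average $\pi_jD_j(v)$ is at least one, because $m_i\ge q$ and $q-r\ge2$. In both cases $d_j(v)\ge0$.

*Each $G_i$ fits the template.* We have $m_i/q-l/b\ge1/(3H_0)$ and $b\ge e_1\ge H_0^2$. So there is an integer $w_i$ such that $[w_i/b,(w_i+l)/b]$ lies inside $[\nu_{i-1}/q,\nu_i/q]$, at distance more than $4/e_1$ from its ends.

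Let the symbol class $(g,t,z)$ play the role of $(g,t,z-w_i)$ in the template. For $a$ in this class,
$$T(xa)=\#\{w_i\le w<w_i+l:w\equiv z-\Pi_t(x)\pmod b\}.$$
Each such $w$ gives a different $y\equiv\xi-\xi'$ within $4/e_1$ of $w/b$. Hence $\widetilde W_i-\widetilde W_{i-1}\ge T$. After rounding, $G_i\ge T-1$ on $X\times R$, and $G_i\ge T$ except at the nonintegral entries.

Together with the description of $G_i$ on $X$, this shows that $G^-=\max(T-G_i,0)$ is simple and has bounded degree. The degrees of $G_i$ and $T$ differ by $\lesssim\varepsilon q$. So $G^+=\max(G_i-T,0)$ has $\Delta(G^+)\lesssim\varepsilon q$.

Proposition 5.3 now gives an array for each $G_i$. Their concatenation satisfies (2). ∎

*Proof of Theorem 2.1.* By (1), it suffices to construct an array satisfying (2). Proposition 3.3 and Lemma 7.1 do so whenever $q\ge(2k)^{C_1}$, for a suitable absolute constant $C_1$. Otherwise $M<(k+1)q\le(2k)^{C_1+1}$. Taking $C=30(C_1+1)$ then gives $n\ge M^{30}$, and Proposition 3.2 applies. ∎

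## 8 Conclusion

Over every nonbinary alphabet, ESWCs attain the generalized Plotkin bound once the length exceeds a fixed power of the block size. In this range, requiring equitable symbol weight costs nothing in code size. Proposition 2.3 shows that a polynomial hypothesis is necessary. We have not optimized the exponent $C$, and its least possible value remains open.

## References

1. B. Barber, D. Kühn, A. Lo, D. Osthus and A. Taylor, *Clique decompositions of multipartite graphs and completion of Latin squares*, J. Combin. Theory Ser. A 151 (2017), 146–201.
2. G. T. Bogdanova, A. E. Brouwer, S. N. Kapralov and P. R. J. Östergård, *Error-correcting codes over an alphabet of four elements*, Des. Codes Cryptogr. 23 (2001), 333–342.
3. Y. M. Chee, H. M. Kiah, A. C. H. Ling and C. Wang, *Generalized balanced tournament packings and optimal equitable symbol weight codes for power line communications*, J. Combin. Des. 23 (2015), 151–182; arXiv:1304.0278.
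4. Y. M. Chee, H. M. Kiah, P. Purkayastha and C. Wang, *Importance of symbol equity in coded modulation for power line communications*, IEEE Trans. Commun. 61 (2013), 4381–4390.
5. Y. M. Chee, H. M. Kiah and C. Wang, *Generalized balanced tournament designs with block size four*, Electron. J. Combin. 20(2) (2013), P51.
6. P. Dai, J. Wang and J. Yin, *Two series of equitable symbol weight codes meeting the Plotkin bound*, Des. Codes Cryptogr. 74 (2015), 15–29.
7. C. Ding and J. Yin, *A construction of optimal constant composition codes*, Des. Codes Cryptogr. 40 (2006), 157–165.
8. J. E. Graver and W. B. Jurkat, *The module structure of integral designs*, J. Combin. Theory Ser. A 15 (1973), 75–90.
9. A. Hajnal and E. Szemerédi, *Proof of a conjecture of P. Erdős*, in Combinatorial Theory and Its Applications II, North-Holland, 1970, 601–623.
10. S. Huczynska, *Equidistant frequency permutation arrays and related constant composition codes*, Des. Codes Cryptogr. 54 (2010), 109–120.
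11. P. Keevash, *The existence of designs*, arXiv:1401.3665.
12. P. Keevash, *The existence of designs II*, arXiv:1802.05900.
13. E. R. Lamken, *Existence results for generalized balanced tournament designs with block size 3*, Des. Codes Cryptogr. 3 (1992), 33–61.
14. E. R. Lamken, *The asymptotic existence of DR$(v,k,k-1)$-BIBDs*, Des. Codes Cryptogr. (2015), doi:10.1007/s10623-015-0090-6.
15. E. R. Lamken and S. A. Vanstone, *Balanced tournament designs and related topics*, Discrete Math. 77 (1989), 159–176.
16. E. R. Lamken and R. M. Wilson, *Decompositions of edge-colored complete graphs*, J. Combin. Theory Ser. A 89 (2000), 149–200.
17. N. V. Semakov and V. A. Zinoviev, *Equidistant $q$-ary codes with maximal distance and resolvable balanced incomplete block designs*, Problemy Peredachi Informatsii 4 (1968), 3–10.
18. A. J. H. Vinck, *Coded modulation for power line communications*, AEÜ Int. J. Electron. Commun. 54 (2000), 45–49.
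19. R. M. Wilson, *Concerning the number of mutually orthogonal Latin squares*, Discrete Math. 9 (1974), 181–198.
20. J. Yin, J. Yan and C. Wang, *Generalized balanced tournament designs and related codes*, Des. Codes Cryptogr. 46 (2008), 211–230.
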